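\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{Tropical Secant Varieties of Veronese Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma gave a tropical lower bound for the dimension of a secant variety and suggested that it might recover the Alexander--Hirschowitz theorem. We prove that the bound is exact for every secant variety of every cubic Veronese variety, including the defective one. For each degree $d\geq 4$, we prove that it is exact for every secant variety once the number of variables is sufficiently large. In the nondefective cases it follows that joins of arbitrary torus translates of these Veronese varieties have the expected dimension, in every characteristic.
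\end{abstract}

\maketitle

\section{Introduction}

The $k$-th secant variety of the Veronese variety is the Zariski closure $\sigma_k(d,n)$ of the set of sums of $k$ powers $\ell^d$, where $\ell$ is a complex linear form in $n$ variables. We regard it as an affine cone in a space of dimension $N(d,n)=\binom{n+d-1}{d}$. Its dimension is given by the following theorem.

\begin{thm}\cite{AH}\label{thm:AH}
Let $d\geq3$. Then $\dim\sigma_k(d,n)=\min\{kn,N(d,n)\}$, unless $(d,n,k)$ is $(3,5,7)$, $(4,3,5)$, $(4,4,9)$ or $(4,5,14)$. In these four cases the dimension is $N(d,n)-1$.
\end{thm}

Secant varieties have a tropical counterpart, studied in \cite{Develin,Draisma}. Identify each monomial $m$ of degree $d$ with its exponent vector, and let $w_1,\dots,w_k$ range over linear functions on $\rr^n$. The vectors $(\max_i w_i(m))_m$ form the \emph{tropical secant variety}. Its dimension is
\[
\tau_k(d,n)=\max_{w_1,\dots,w_k}\ \sum_{i=1}^k \operatorname{rank}\{m : w_i(m)>w_j(m)\text{ for all }j\neq i\}.
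\]
Draisma proved that $\tau_k(d,n)\leq\dim\sigma_k(d,n)$ \cite{Draisma}. He used this to reprove Theorem \ref{thm:AH} for $n\leq3$, and suggested that the proof might extend to all Veronese varieties. That amounts to the following question.

\begin{ques}\label{q}
Is $\tau_k(d,n)=\dim\sigma_k(d,n)$ for all $d$, $n$ and $k$?
\end{ques}

Brannetti gave a positive answer for $n=4$; see \cite[Section 1]{BD} and \cite{Brannetti}. Baur and Draisma applied the method to the other homogeneous varieties of dimension at most three \cite{BD}. In arbitrary dimension, Laface, Massarenti and Rischter proved a bound for toric varieties that can be obtained tropically \cite{LMR}. For fixed $d$ it reaches values of $k$ of order $n^{d-2}$, whereas Question \ref{q} involves values of order $n^{d-1}$. We obtain the whole range of $k$.

\begin{thm}\label{thm:main}
The equality $\tau_k(d,n)=\dim\sigma_k(d,n)$ holds for all $k$ in each of the following cases:
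\begin{enumerate}
\item $d=3$ and $n$ is arbitrary;
\item $d\geq4$ and $n\geq n_0(d)$, where $n_0(d)$ depends only on $d$.
\end{enumerate}
\end{thm}

This settles Question \ref{q} for cubics. In each higher degree it leaves finitely many values of $n$ untreated, so it is not a complete answer.

Section \ref{sec:pack} introduces packings of monomials, gives two ways to extend them, and outlines the proof. Section \ref{sec:cubic} treats cubics by an explicit construction. Section \ref{sec:degree} passes from one degree to the next and completes the proof of Theorem \ref{thm:main}. In Section \ref{sec:beyond} we apply the theorem to joins.

\section{Packings of Monomials}\label{sec:pack}

For a set $V$ of variables, let $\Delta_d(V)\subset\rr^V$ be the set of monomials of degree $d$ in $V$. We write $\Delta_d(n)$ when $V=\{x_1,\dots,x_n\}$, and $m_x$ for the exponent of $x$ in $m$. A \emph{weight} is a linear function on $\rr^V$, and is specified by its values on the variables. Since $\Delta_d(V)$ lies in an affine hyperplane missing the origin, every affine function on it is given by a weight. For the same reason, its affinely independent subsets are its linearly independent subsets.

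\begin{defn}
A \emph{packing} of $P\subseteq\Delta_d(V)$ is a list of weights $w_1,\dots,w_s$ such that, for each $m\in P$, the maximum of $0,w_1(m),\dots,w_s(m)$ is attained only once. The monomials at which $w_i$ is the maximum form the $i$-th \emph{cell}. Those at which $0$ is the maximum form the \emph{remainder}. A \emph{perfect partition} is a packing with empty remainder whose cells are linearly independent and, with at most one exception, are bases of $\rr^V$.
\end{defn}

Small perturbations of the weights do not change the cells of a packing.

\begin{lemma}\label{lem:perfect}
If $\Delta_d(n)$ has a perfect partition, then $\tau_k(d,n)=\min\{kn,N(d,n)\}$ for all $k$.
\end{lemma}

\begin{proof}
The upper bound is clear. If $kn\leq N(d,n)$, keep $k$ weights whose cells are bases; discarding the others can only enlarge these cells. Otherwise keep all the weights, and append zero weights until there are $k$.
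\end{proof}

The next lemma is a form of an observation of Halupczok and Draisma \cite[Section 2.1]{BD}.

\begin{lemma}\label{lem:refine}
Suppose that we have a packing of $P$ with remainder $R$, and a packing of $R$. Then the cells of the two together are the cells of a packing of $P$.
\end{lemma}

\begin{proof}
Multiply the weights of the first packing by a large positive constant.
\end{proof}

\subsection{Adding a Variable}

Our main tool comes from duality for the assignment problem.

\begin{lemma}\label{lem:assign}
Let $Q\subseteq\Delta_d(V)$, let $\lambda$ be a weight that is positive on $Q$, and let $w_1,\dots,w_s$ be generic weights, with $s\leq|Q|$.
\begin{enumerate}
\item There are $a_i\in\rr$ such that the weights $w_i-a_i\lambda$ form a packing of $Q$ in which each cell has exactly one element.
\item Let $\ell$ be a weight that is nonnegative on $Q$ and positive on at most $s$ elements of $Q$. For large $M$, part (1) also holds for the weights $w_i+M\ell$, and $\ell$ vanishes on the remainder.
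\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_{iq}=w_i(q)/\lambda(q)$. The vectors $q/\lambda(q)$ are distinct. By genericity, the sums $\sum_i c_{i\pi(i)}$ are therefore distinct for distinct injections $\pi\colon\{1,\dots,s\}\to Q$. Let $\pi$ give the largest sum. The injections are the vertices of the polytope
\[
\Big\{y_{iq}\geq0:\ \sum_q y_{iq}=1,\ \sum_i y_{iq}\leq1\Big\},
\]
so $\pi$ is the unique maximizer of $\sum c_{iq}y_{iq}$ on it.

Every linear program with an optimal solution has a strictly complementary pair of primal and dual optimal solutions \cite{GT}. Here this gives numbers $a_i$ and $b_q\geq0$ such that $c_{iq}-a_i\leq b_q$, with equality exactly when $q=\pi(i)$, and such that $b_q>0$ exactly when $q$ is in the image of $\pi$. Multiplying by $\lambda(q)$ proves (1).

In (2), the sums are still distinct when $M$ is large. The best injection then maximizes $\sum_i\ell(\pi(i))/\lambda(\pi(i))$, so its image contains every $q$ with $\ell(q)>0$.
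\end{proof}

\begin{lemma}\label{lem:add}
Take a packing of $P\subseteq\Delta_d(V)$ and select $s$ of its cells. Let $z\notin V$, and let $Q\subseteq\Delta_d(V\cup\{z\})$ consist of at least $s$ multiples of $z$. Then $P\cup Q$ has a packing in which each selected cell gains one element of $Q$ and the other cells are unchanged.

Suppose also that $X\subseteq V$, that no monomial of the old remainder involves a variable of $X$, and that at most $s$ monomials of $Q$ do. Then we can arrange that no monomial of the new remainder does.
\end{lemma}

\begin{proof}
Perturb the selected weights and apply Lemma \ref{lem:assign} with $\lambda(m)=m_z$, which vanishes on $P$. Give the other weights a very negative value on $z$. For the second statement, let $\ell$ be the degree in $X$, and first add $M\ell$ to every weight. This does not change the packing of $P$, because $\ell$ vanishes on its remainder.
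\end{proof}

In Lemma \ref{lem:add} independent cells stay independent, and selected bases of $\rr^V$ become bases of $\rr^{V\cup\{z\}}$. An inductive step of the same kind, for two weights and the toric varieties of trees, appears in \cite[Section 4]{Long}.

\subsection{Outline of the Proof of Theorem \ref{thm:main}}

Except when $(d,n)=(3,5)$, we construct a perfect partition. When a variable is added, the old cells can absorb any set of new monomials of the right size, by Lemma \ref{lem:add}. The task is to cut new cells out of the new monomials so that exactly the right number is left.

For cubics we add three variables at a time, as Brambilla and Ottaviani do in their algebraic proof \cite{BO}. In degree $d\geq4$ we add one variable $x$ at a time, and obtain the new cells from a packing in degree $d-1$. To correct the count, some new cells take one monomial not divisible by $x$. This step is modeled on the differential Horace method of Alexander and Hirschowitz, for which see \cite{BO}.

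\section{Perfect Partitions of the Cubic Monomials}\label{sec:cubic}

\begin{thm}\label{thm:cubic}
The set $\Delta_3(n)$ has a perfect partition for every $n\neq5$.
\end{thm}

The $n$ functions $m\mapsto m_x-3/2$ form a packing of $\Delta_3(V)$. Its cells are the \emph{corners} $\{x^2z:z\in V\}$, which are bases. Its remainder is the set $H_n$ of squarefree cubic monomials, which we call \emph{triples}. By Lemma \ref{lem:refine}, it suffices to find a perfect partition of $H_n$. We need one special case and an inductive step.

\begin{lemma}\label{lem:eight}
The set $H_8$ has a perfect partition.
\end{lemma}

\begin{proof}
Index the variables by $\{\infty\}\cup\mathbb{Z}/7$, and let $w$ take the values
\[
\begin{array}{c|cccccccc}
\text{variable}&\infty&0&1&2&3&4&5&6\\\hline
w&20&20&17&0&20&2&0&1
\end{array}
\]
Translation by $\mathbb{Z}/7$ divides $H_8$ into eight orbits. The four triples inside $\{\infty,0,1,3\}$ lie in different orbits, and each is the unique heaviest triple in its orbit. In the other four orbits, the triples of weight more than $23$ are as follows, with weights in parentheses:
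\[
\begin{array}{lll@{\qquad\qquad}lll}
016\ (38),&012\ (37),&123\ (37);&023\ (40),&134\ (39),&015\ (37);\\
034\ (42),&036\ (41),&014\ (39);&035\ (40),&136\ (38),&135\ (37).
\end{array}
\]
Thus the seven translates of $w$ form a packing with empty remainder. The cell of $w$ consists of the four triples inside $\{\infty,0,1,3\}$ together with $023$, $034$, $035$ and $016$. The first four are independent, and each of the others contains a new variable. So this cell and its translates are bases.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n\geq3$ and $n\neq5$. If $H_n$ has a perfect partition, then so does $H_{n+3}$.
\end{lemma}

\begin{proof}
Call the old variables $x_1,\dots,x_n$ and the new ones $y_0,y_1,y_2$, with the latter indexed modulo $3$. Give $x_j$ the \emph{color} $p_j\in\mathbb{Z}/3$, where $p_1=1$ and $p_j=j-n$ for $j\geq2$. For $j\geq3$ define a \emph{partner} $i(j)<j$ as follows.
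\begin{itemize}
\item If $n\equiv1\pmod 3$, then $i(j)=j-2$ when $p_j=0$, and $i(j)=j-1$ otherwise.
\item If $n\equiv2\pmod 3$, then $i(j)=j-1$ when $p_j=1$, and $i(j)=j-2$ otherwise.
\item If $n\equiv0\pmod 3$, then $i(j)=j-2$, except that $i(3)=2$ when $n\geq6$.
\end{itemize}
If $n\geq6$, we then change $i(n)$ from $n-2$ to $1$; both have color $1$. In all cases $p_{i(j)}\neq p_j$.

We remove cells $C_1,\dots,C_n$ from $H_{n+3}$ in this order. With $p=p_j$, the cell $C_j$ consists of:
\begin{enumerate}
\item[(a)] all unused triples $y_uy_vx_j$;
\item[(b)] for each $i\neq j$, the triple $y_px_ix_j$ if it is unused, and $y_{p-1}x_ix_j$ otherwise;
\item[(c)] if $j\geq3$, the one remaining triple of the form $y_ux_{i(j)}x_j$;
\item[(d)] an \emph{apex}, which does not involve $x_j$.
\end{enumerate}
The apex of $C_1$ is $y_0y_1y_2$, and for $2\leq j<n$ the apex of $C_j$ is $y_py_{p-1}x_{j+1}$. The apex of $C_n$ is $y_0x_1x_2$ if $n=3$, $y_2x_1x_2$ if $n=4$, and $y_2x_1x_{n-3}$ if $n\geq6$.

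For each pair $i<j$, rule (b) uses two of the three triples $y_ux_ix_j$, one in $C_i$ and one in $C_j$. Call the third the \emph{spare} triple of the pair. Its index $u$ is the color different from $p_i$ and $p_j$ if these differ, and is $p_i+1$ if they agree. Rule (c) and the apex of $C_n$ use the spare triples of distinct pairs, so the cells are well defined.

\medskip
\noindent\underline{Step 1}: Each $C_j$ is a basis.

\medskip
Dividing the triples in (a), (b) and (c) by $x_j$ gives a graph on the other $n+2$ variables. For $j\leq2$ it is the triangle on $y_0,y_1,y_2$ with $n-1$ leaves attached. For $j\geq3$, the previous apex was $y_{p-1}y_{p+1}x_j$, so (a) gives the path with middle vertex $y_p$. The vertex $x_{i(j)}$ is joined to $y_p$ and to one other $y_u$, and the other $x_i$ are leaves.

In both cases the graph is connected and its only cycle is a triangle. Hence these $n+2$ triples are independent. They satisfy $3m_{x_j}=\deg m$ and the apex does not, so $C_j$ is a basis.

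\medskip
\noindent\underline{Step 2}: A hyperplane separates $C_j$ from all other triples outside $C_1\cup\dots\cup C_{j-1}$.

\medskip
Let $L\gg B\gg1$. Give $y_p,y_{p-1},y_{p+1}$ the weights $L+4,L+2,L$. Give the partner, if there is one, the weight $B$. Give each other $x_i$ with $i\neq j$ the weight for which the edge $y_ux_i$ from (b) weighs $L+1$. Finally, add $1/2$ to the weight of $x_{j+1}$ if $2\leq j<n$, and to that of $x_{n-3}$ if $j=n\geq6$. A remaining triple $mx_j$ then has $m$ of weight more than $L$ if it lies in $C_j$, and less than $L$ if it does not.

We claim that the apex is the unique heaviest remaining triple not involving $x_j$. This is clear for $j=1$. For $2\leq j<n$, the candidates with two new variables are the triples $y_uy_vx_i$ with $i>j$, and the apex is the heaviest of them. For $j=n$ no such triples remain, so the heaviest candidate is a spare triple involving the partner. If $n\leq4$, the apex is the only one left. If $n\geq6$, then before the addition of $1/2$ the spare triple $y_ux_1x_i$ weighs $L+B-1$ when $p_i=1$ and $L+B+1$ otherwise. Since $p_{n-3}=0$, the claim follows.

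Now choose a threshold $\theta$ slightly below the weight of the apex, and give $x_j$ the weight $\theta-L$. The triples of $C_j$ weigh more than $\theta$, and all other remaining triples weigh less.

\medskip
\noindent\underline{Step 3}: The triples left at the end have a perfect partition.

\medskip
They are the triples of $H_n$ and the unused spare triples. The partition of $H_n$ has $h=\lfloor (n-1)(n-2)/6\rfloor$ bases, and one further cell exactly when $3\mid n$. If $n_u$ old variables have color $u$, then the number of spare triples involving $y_u$ is $n_{u+1}n_{u+2}+\binom{n_{u-1}}2$. In the table below, each vector is indexed by $u=0,1,2$.
\[
\begin{array}{c|c|c|c|c}
n&(n_u)&h&\text{spare triples, minus }h&\text{spare triples used}\\\hline
3\mu+1&(\mu,\mu+1,\mu)&\mu(3\mu-1)/2&(\mu,0,2\mu)&(\mu,0,2\mu)\\
3\mu+2&(\mu+1,\mu+1,\mu)&\mu(3\mu+1)/2&(0,\mu,2\mu+1)&(0,\mu,2\mu+1)\\
3\mu\geq6&(\mu,\mu,\mu)&3\mu(\mu-1)/2&(\mu,\mu,\mu)&(\mu-1,\mu,\mu)\\
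3&(1,1,1)&0&(1,1,1)&(1,0,1)
\end{array}
\]
So each $y_u$ occurs in exactly $h$ unused triples, except that one of them occurs in $h+1$ when $3\mid n$. Apply Lemma \ref{lem:add} to $y_0,y_1,y_2$ in turn. Select the $h$ bases each time, and also the further cell when there are $h+1$ triples. This gives the required partition. By Steps 1 and 2 and Lemma \ref{lem:refine}, adjoining $C_1,\dots,C_n$ gives a perfect partition of $H_{n+3}$.
\end{proof}

\begin{ex}
For $n=3$ the colors are $1,2,0$, and the cells are
\begin{align*}
C_1&=\{y_0y_1x_1,\ y_0y_2x_1,\ y_1y_2x_1,\ y_1x_1x_2,\ y_1x_1x_3,\ y_0y_1y_2\},\\
C_2&=\{y_0y_1x_2,\ y_0y_2x_2,\ y_1y_2x_2,\ y_2x_1x_2,\ y_2x_2x_3,\ y_1y_2x_3\},\\
C_3&=\{y_0y_1x_3,\ y_0y_2x_3,\ y_0x_1x_3,\ y_0x_2x_3,\ y_2x_1x_3,\ y_0x_1x_2\}.
\end{align*}
The last cell of the partition of $H_6$ is $\{x_1x_2x_3,\ y_1x_2x_3\}$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
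The sets $H_1$ and $H_2$ are empty, $H_3$ has one element, and $H_4$ is a basis. Lemma \ref{lem:three}, started from $H_3$, $H_4$ and $H_8$, covers every $n\geq6$.
\end{proof}

\section{Raising the Degree}\label{sec:degree}

\begin{thm}\label{thm:raise}
Let $e\geq3$. If $\Delta_e(n)$ has a perfect partition for all large $n$, then so does $\Delta_{e+1}(n)$.
\end{thm}

We assume the hypothesis of Theorem \ref{thm:raise} until the end of its proof. Put $d=e+1$ and $\kappa(t)=N(e,t)/t$, so that $\kappa(t)\sim t^{e-1}/e!$. We will use the relations
\begin{equation}\label{eq:counts}
\kappa(t)\leq N(e-1,t),\qquad \frac{N(d,t-1)}{t-1}=\frac{N(e,t)}{d}.
\end{equation}
The first lemma produces packings in degree $e$ with prescribed numbers of cells and some control over the remainder.

\begin{lemma}\label{lem:flex}
For each $\delta\in(0,1/2)$ there is $c>0$ such that the following holds for all large $n$. Let $|V|=n$ and $x\in X\subseteq V$ with $|X|\leq cn$. Let $s,f,\rho$ be integers with
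\[
\delta\kappa(n)\leq s\leq(1-\delta)\kappa(n),\qquad 0\leq f\leq cn^2,\qquad 0\leq\rho<n.
\]
Then $\Delta_e(V)$ has a packing whose cells are $s$ bases of $\rr^V$, $f$ bases of $\rr^{V\setminus\{x\}}$, called \emph{flat cells}, and, if $\rho>0$, one independent set of size $\rho$. Moreover:
\begin{enumerate}
\item[(i)] no monomial of the remainder involves a variable of $X$;
\item[(ii)] the weight of each flat cell takes the same value on all variables of $X\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $t$ \emph{admissible} if $\Delta_e(t)$ has a perfect partition consisting of bases. The number $1$ is admissible. So is every large $t\equiv1\pmod{e!}$, since $\kappa(t)=(t+1)\cdots(t+e-1)/e!$ is then an integer.

Subtracting from a positive integer $R$ the largest value $\kappa(t)\leq R$ with $t$ admissible therefore leaves $O(R^{(e-2)/(e-1)})$. Repeating this writes $R$ as a sum of values $\kappa(t_j)$, with each $t_j$ admissible and $\sum t_j=O(R^{1/(e-1)})$. The implied constants depend only on $e$.

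Let $t_0$ be the largest admissible number with $\kappa(t_0)\leq s$. For large $n$ we have $\kappa(t_0)\geq s/2$ and $\eta n\leq t_0\leq(1-\eta)n$, where $\eta>0$ depends only on $\delta$ and $e$. Write
\[
s-\kappa(t_0)+f=\kappa(t_1)+\dots+\kappa(t_h)
\]
as above. The left side is at least $f$ and at most $2cn^{e-1}$. If $c$ is small, we can thus choose disjoint subsets $V_0,\dots,V_h$ of $V$ with $|V_j|=t_j$ and $X\subseteq V_0$, and a variable $u$ outside all of them. Partition each $\Delta_e(V_j)$ into bases. Among the cells with $j\geq1$, choose $f$ that will become flat.

Fix $j\geq1$. By \eqref{eq:counts}, we may apply Lemma \ref{lem:add} to $\Delta_e(V_j)$ with a new variable $z$ and $Q=z\Delta_{e-1}(V_j)$, selecting all cells. Give each weight the value so obtained on every variable outside $V_j\cup\{x\}$. To define its value on $x$, apply the lemma in the same way, with the same generic values on $V_j$, selecting only the cells that are not to be flat. Finally add $M(1-\nu_j(m))$ to each weight, where $\nu_j(m)$ is the degree of $m$ in the variables outside $V_j$.

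For large $M$ the resulting weights are negative wherever $\nu_j\geq2$, and they form a packing of $\Delta_e(V)$. Its cells are bases or flat cells, as chosen, and (ii) holds. If $\rho>0$, the same construction for $\{u\}$, extended to only $\rho-1$ other variables, gives an independent cell of size $\rho$.

Since $2(e-1)>e$, no monomial has degree at least $e-1$ in two of the sets $V_0,\dots,V_h,\{u\}$. So the weights constructed so far form a single packing. Its remainder $P$ contains $\Delta_e(V_0)$ and every set $z\Delta_{e-1}(V_0)$.

Now start from the partition of $\Delta_e(V_0)$ and add the other variables $z$ one at a time by Lemma \ref{lem:add}, selecting all $\kappa(t_0)$ cells. Here $Q$ consists of the multiples of $z$ in $P$ that involve only $z$ and the variables already present. It contains $z\Delta_{e-1}(V_0)$, so $|Q|\geq\kappa(t_0)$. At most $|X|N(e-2,n)\leq cn^{e-1}$ of its elements involve $X$, and this is at most $\kappa(t_0)$ if $c$ is small. We obtain a packing of $P$ into $\kappa(t_0)$ bases whose remainder satisfies (i). Lemma \ref{lem:refine} combines the two packings and preserves (ii).
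\end{proof}

The second lemma uses such a packing to add a variable in degree $d$.

\begin{lemma}\label{lem:step}
Let $V=V'\cup\{x\}$ with $x\notin V'$, and let $\emptyset\neq Y\subseteq V'$. Let $\mathcal A$ be a packing of $\Delta_d(V')$ into $b$ bases, with remainder $U$. Let $\mathcal B$ be a packing of $\Delta_e(V)$ as in Lemma \ref{lem:flex}, with $X=Y\cup\{x\}$ and remainder $Q$. Suppose that
\[
|Q|\geq b\qquad\text{and}\qquad |U\cap\Delta_d(Y)|\geq f.
\]
Then $\Delta_d(V)$ has a packing whose cells are $b+s+f$ bases and, if $\rho>0$, one independent set of size $\rho$. Its remainder is obtained from $U$ by deleting $f$ elements of $\Delta_d(Y)$ and adding $|Q|-b$ multiples of $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:add}, extend $\mathcal A$ to a packing of $\Delta_d(V')\cup xQ$ into $b$ bases of $\rr^V$. Call its weights the \emph{old} weights. Let $g_j$ be the weights of $\mathcal B$, and let $\ell$ be the degree in $Y$. Define affine functions on $\Delta_d(V)$ by
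\[
h_j(m)=\Lambda\,g_j(m/x)+M\ell(m)+c_j(m_x-1),
\]
where the exponent of $x$ in $m/x$ may be $-1$. We choose the positive constants $\Lambda$ and $M$ and the constants $c_j$ in the order in which they arise below.

\medskip
\noindent\underline{Case 1}: $m_x=1$.

\medskip
The $h_j$ compare at $m$ as the $g_j$ do at $m/x$. If $m/x\in Q$, then $\ell(m)=0$ by (i), so every $h_j(m)$ is negative. Otherwise some $g_j(m/x)$ is positive. For large $\Lambda$, the largest $h_j(m)$ then exceeds $0$ and all the old weights, whatever the value of $M$.

\medskip
\noindent\underline{Case 2}: $m_x=0$.

\medskip
If the $j$-th cell is flat, then $h_j$ is constant on $\Delta_d(Y)$ by (ii). Choose $c_j$, depending on $M$, so that this constant is $0$. As $\ell=d$ on $\Delta_d(Y)$ and $\ell<d$ elsewhere, for large $M$ the function $h_j$ is negative on the rest of $\Delta_d(V')$. For the cells that are not flat, take a common value $c_j=M'$ so large that $h_j<0$ on $\Delta_d(V')$.

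\medskip
\noindent\underline{Case 3}: $m_x\geq2$.

\medskip
By (i), $m/x$ lies in a cell of $\mathcal B$, and this cell is not flat. For large $M'$, its function $h_j$ exceeds $0$ and every other function at $m$.

\medskip
The only ties for the maximum now occur on $U\cap\Delta_d(Y)$, between $0$ and the functions of the flat cells. Lemma \ref{lem:assign}, with $\lambda$ the total degree, gives a packing of this set into $f$ singletons. Add its weights, multiplied by a small $\varepsilon>0$, to the $f$ tied functions. We then have a packing of $\Delta_d(V)$ with the stated remainder.

Its new cells are the sets $xC$ for the cells $C$ of $\mathcal B$, enlarged by one monomial of $\Delta_d(Y)$ when $C$ is flat. Multiplication by $x$ is a translation, so it preserves independence. If $C$ is flat, then $xC$ lies in the affine hyperplane $m_x=1$ and the extra monomial does not. Hence the enlarged cell is a basis.
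\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raise}]
Take $c\leq1/30$ from Lemma \ref{lem:flex} for $\delta=1/(3d)$, and let $n$ be large. Let $r$ be the least integer with $N(d,r)\geq2n^2$. Then $r\to\infty$ with $n$, while $r=O(\sqrt n)$ and $N(d,2r)=O(n^2)$.

We build packings of $\Delta_d(t)$ for $t=r,\dots,n$, starting from the packing of $\Delta_d(r)$ with no cells. For $t<n$ the cells will be $b_t$ bases. Write $U_t$ for the remainder. Each step applies Lemmas \ref{lem:flex} and \ref{lem:step} with $x=x_t$, and with $Y$ the first $\min\{2r,\lfloor ct\rfloor-1\}$ variables. By \eqref{eq:counts}, we always have $b_{t-1}\leq N(e,t)/d$.

For $r<t\leq2r$, take $s=\lfloor\kappa(t)/2\rfloor$ and $f=\rho=0$. Then $|Q|\geq N(e,t)/2\geq b_{t-1}$, as required. After these steps $U_{2r}\supseteq\Delta_d(r)$, and the number of monomials in cells is
\[
2r\,b_{2r}\ \geq\ \sum_{t=r+1}^{2r}t\lfloor\kappa(t)/2\rfloor\ \geq\ \tfrac12\big(N(d,2r)-N(d,r)\big)-4r^2\ \geq\ \tfrac13N(d,2r).
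\]

For $2r<t\leq n$ we make $|Q|=b_{t-1}$, so that the remainder only shrinks. That is, we require
\begin{equation}\label{eq:exact}
N(e,t)=ts+(t-1)f+\rho+b_{t-1}.
\end{equation}
As $|U_{t-1}|\leq\frac23N(d,t-1)$, we have $\delta N(e,t)\leq b_{t-1}\leq N(e,t)/4$. If $0\leq f\leq ct^2$ and $0\leq\rho<t$, then also $(t-1)f+\rho\leq t^3/24\leq N(e,t)/4$. So the number $s$ defined by \eqref{eq:exact} lies between $\kappa(t)/2$ and $(1-\delta)\kappa(t)$. It remains to choose $f$ and $\rho$ so that $s$ is an integer and $f\leq|U_{t-1}\cap\Delta_d(Y)|$. For $t<n$ we take $\rho=0$, and integrality then prescribes $f$ modulo $t$.

For $2r<t\leq n/2$, take $0\leq f<t$. The set $\Delta_d(r)\cap\Delta_d(Y)$ lies in $U_{2r}$ and has at least $t^2$ elements. Fewer than $t^2$ monomials are deleted up to and including step $t$, so the step is possible. At the end of this range the remainder still has at least $n^2$ elements.

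For $n/2<t<n$ we have $|Y|=2r$, so $U_{t-1}\subseteq\Delta_d(Y)$. Take the largest $f$ in the prescribed class with
\[
f\leq\min\{ct^2,\ |U_{t-1}|-(n-1-t)n\}.
\]
By induction $|U_{t-1}|\geq(n-t)n$. Both terms are therefore at least $t$, and $f\geq0$. While the first term is the smaller, $f\geq cn^2/5$. Since $|U_{2r}|=O(n^2)$, this lasts for a bounded number of steps. Once the second term is the smaller, $|U_t|<(n-t)n$. The second term at the next step is then less than $2n$, so it stays the smaller. Hence $|U_{n-1}|<n$.

For $t=n$, take $f=|U_{n-1}|$ and choose $\rho$ so that $s$ is an integer. The remainder becomes empty, and we have a perfect partition of $\Delta_d(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:cubic} and \ref{thm:raise}, $\Delta_d(n)$ has a perfect partition if $d=3$ and $n\neq5$, and if $d\geq4$ and $n$ is large. In these cases Lemma \ref{lem:perfect} gives equality throughout
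\[
\tau_k(d,n)\leq\dim\sigma_k(d,n)\leq\min\{kn,N(d,n)\}.
\]

Let $(d,n)=(3,5)$. The five corners and the single cell $H_5$ all have rank $5$, so $\tau_k(3,5)=5k$ for $k\leq6$. The weight $(1,1,0,0,-3/2)$ divides $H_5$ into
\[
\{123,124,134,234,125\}\qquad\text{and}\qquad\{135,145,235,245,345\},
\]
which have ranks $5$ and $4$. Hence $\tau_7(3,5)\geq34$, and $34=\dim\sigma_7(3,5)$ by Theorem \ref{thm:AH}. Finally, a hyperplane separates $135$ from all other triples, and removing it makes the second set independent. So $\tau_k(3,5)=35$ for $k\geq8$.
\end{proof}

\section{Beyond Secant Varieties}\label{sec:beyond}

The tropical bound depends only on which monomials occur in a parametrization, and not on their coefficients \cite[Section 2]{Draisma}. We may therefore rescale the coordinates of each of the $k$ copies of the Veronese variety separately. Theorem \ref{thm:AH} concerns the case of equal scalings, and by semicontinuity gives a bound for general ones. Our construction applies to all of them.

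\begin{cor}
Let $d=3$ and $(n,k)\neq(5,7)$, or let $d\geq4$ and $n\geq n_0(d)$. Let $K$ be an algebraically closed field of any characteristic, and choose arbitrary nonzero $c_{i,m}\in K$ for $1\leq i\leq k$ and $m\in\Delta_d(n)$. Then the closure of the image of
\[
(K^n)^k\to K^{N(d,n)},\qquad (v_1,\dots,v_k)\mapsto\Big(\sum_{i=1}^k c_{i,m}\,m(v_i)\Big)_{m\in\Delta_d(n)},
\]
has dimension $\min\{kn,N(d,n)\}$.
\end{cor}

\begin{proof}
Take weights $w_1,\dots,w_k$ attaining $\tau_k(d,n)=\min\{kn,N(d,n)\}$. After adding a common constant we may assume that they are positive on the variables. Weight the coordinates of $v_i$ by $w_i$, and refine this to a term order. If $w_i$ is the strict maximum at $m$, then the coordinate indexed by $m$ has leading monomial $m(v_i)$. Thus there are $\tau_k(d,n)$ coordinates whose leading exponents are linearly independent. Distinct monomials in these coordinates have distinct leading monomials, so the coordinates are algebraically independent. The upper bound is clear.
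\end{proof}

For $d\geq4$ and $5\leq n<n_0(d)$, our argument does not answer Question \ref{q}. The threshold $n_0(d)$ can be computed from the proof, but it is large, mainly because Lemma \ref{lem:flex} requires $X$ to be a small fraction of the variables. Some restriction on $n$ in Theorem \ref{thm:raise} is necessary, since by Theorem \ref{thm:AH} the sets $\Delta_4(3)$, $\Delta_4(4)$ and $\Delta_4(5)$ have no perfect partition.

\end{document}
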